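\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\normalsize A PERSISTENCE LAW ON THE CONTACT LINE, AND THE
NON-EXISTENCE OF REGULAR WATER WAVES IN CURVED CONTAINERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional gravity water wave equations in a
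container with vertical walls. For flat walls, local existence of
solutions with Lipschitz velocity was proved by Alazard, Burq and
Zuily. We show that this fails in every container whose cross-section
is a smooth bounded domain, the circular tank included. It fails even
for a generic small, smooth hump, supported away from the wall and
released from rest. The reason is a persistence law: at a curved point
of the wall, the horizontal velocity on the contact line can never
reverse its direction. In particular, no solution with Lipschitz
velocity follows the fundamental sloshing mode of a circular tank for
one period. No contact angle is prescribed and no Taylor sign condition
is assumed.

\vspace{.2cm}

{\bf Mathematics Subject Classification} 35Q31, 35R35, 76B15.

\vspace{.2cm}

{\bf Keywords.} Water waves, contact line, sloshing, persistence
property, non-existence.
\end{abstract}

\section{Introduction and main results.}
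We are concerned with the \emph{local solvability, with Lipschitz
velocity up to the contact line}, of the water wave problem in an
upright container. At time $t$ the fluid occupies
$$
\Om_t=\{(x,z):\ x\in D,\ -h<z<\eta(t,x)\},\qquad D\subset\R^2 .
$$
Its velocity $u=(u_h,u_3)=\nabla\phi$ satisfies
\begin{equation}\label{lap}
\left\{
\begin{array}{ll}
\Delta\phi=0 & \text{in }\Om_t,\\
\pa_n\phi=0 & \text{on the wall } x\in\pa D,\\
\pa_z\phi=0 & \text{on the bottom } z=-h,
\end{array}\right.
\end{equation}
and, on the free surface $z=\eta$,
\begin{equation}\label{surf}
\left\{
\begin{array}{l}
\pa_t\eta+u_h\cdot\nabla\eta=u_3,\\
\pa_t\phi+\frac12|u|^2+g\eta=0 .
\end{array}\right.
\end{equation}
Here $g,h>0$. The initial values are denoted by $\eta_0,\phi_0,u_0$.
The \emph{contact line} is the curve where the free surface meets the
wall. No condition is imposed on it.

\begin{definition}\label{reg}
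A solution of \eqref{lap}, \eqref{surf} is \emph{regular} on $[0,T]$ if
$\eta\in C^1([0,T]\times\overline D)$, $\eta>-h$, the potential $\phi$
is $C^1$ on the closure of the space-time fluid region, and
\begin{equation}\label{lip}
\int_0^T L(t)\,dt<\infty ,
\end{equation}
where $L(t)$ is the Lipschitz constant of $u(t,\cdot)$ on
$\overline\Om_t$.
\end{definition}

\emph{The container:} $D$ is a bounded connected open set with smooth
boundary $\Ga$. The outer unit normal $n$ and the unit tangent $\tau$
to $\Ga$ are also regarded as horizontal vectors of $\R^3$. The
curvature $\ka$ is defined by $\pa_\tau n=\ka\tau$. The set of curved
points
$$
\Si=\{x\in\Ga:\ \ka(x)\neq0\}
$$
is open in $\Ga$ and, since $D$ is bounded, not empty. The horizontal
velocity on the contact line is
$$
v(t,x)=u\big(t,x,\eta(t,x)\big)\cdot\tau(x),\qquad x\in\Ga .
$$

\vspace{0.2cm}

Without a contact line, local existence is well understood, see
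\cite{Wu99}, \cite{La}. Alazard, Burq and Zuily \cite{ABZ}, answering a
question of Boussinesq, proved it in a canal and in a rectangular
basin. They observed that the surface meets a flat vertical wall at a
right angle, and used this to reflect the problem. Their solutions have
Lipschitz velocity. In two dimensions, other angles are treated in
\cite{KW}, \cite{Wu19} and, with surface tension, in \cite{MW}. For the
linear problem see \cite{LM}. In three dimensions, de Poyferr\'e
\cite{dP} obtained a priori estimates for curved containers when the
contact angle is less than $\pi/4$. Viscous capillary flow in a
three-dimensional vessel is studied in \cite{GTY}.

To our knowledge, the inviscid problem with a curved vertical wall has
remained open, even for small waves in a circular tank. One would
expect a positive answer. Formal nonlinear theories of sloshing in
round tanks are highly developed, see for instance \cite{FLT}, and the
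linearized problem shows no singularity. Indeed, let $F$ be a real or
complex Neumann eigenfunction of $D$, with $-\Delta F=k^2F$ and $k>0$.
Then
\begin{equation}\label{mode}
\phi_{\rm lin}=\ep\,{\rm Re}\big(F(x)e^{-i\omega t}\big)\,
\frac{\cosh k(z+h)}{\cosh kh},\qquad \omega^2=gk\tanh kh,
\end{equation}
is a linear wave. By superposition, data in $C_c^\infty(D)$ give linear
solutions which are $C^\infty$ up to the contact line for all time.

We show that the answer is negative. Everything rests on the following
law.

\begin{theorem}\label{pers}
Consider a regular solution on $[0,T]$, and let $x_0\in\Si$. If
$$
v(t_0,x_0)\,\pa_n\eta(t_0,x_0)=0
$$
for one $t_0\in[0,T]$, then $v(t,x_0)=0$ for all $t\in[0,T]$. In
particular, $t\mapsto v(t,x_0)$ vanishes identically or never vanishes.
\end{theorem}

A function of constant sign cannot follow an oscillation. So the next
statement is immediate.

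\begin{corollary}\label{slosh}
Assume that $\pa_\tau F(x_0)\ne0$ at some $x_0\in\Si$, and set
$v_{\rm lin}(t)=\pa_\tau\phi_{\rm lin}(t,x_0,0)$. For every $\ep>0$,
every regular solution on $[0,2\pi/\omega]$ satisfies
$$
\max_t|v(t,x_0)-v_{\rm lin}(t)|\ \ge\ \max_t|v_{\rm lin}(t)| .
$$
Hence no family of regular solutions on this interval, time-periodic or
not, has velocity $\nabla\phi_{\rm lin}+o(\ep)$ in the uniform norm.
\end{corollary}

The next two theorems show that the initial value problem has, in
general, no regular solution at all.

\begin{theorem}\label{non}
Let the initial data satisfy
\begin{equation}\label{froude}
\|u_0\|_\infty^2<g\,\min_{\overline D}\,(h+\eta_0),
\end{equation}
and assume that at some point $x_0\in\Si$
\begin{equation}\label{point}
v(0,x_0)=0,\qquad \nabla\eta_0(x_0)\ne0,\qquad
|\pa_n\eta_0(x_0)|\le\tfrac1{10}.
\end{equation}
Then there is no regular solution on $[0,T]$, for any $T>0$.
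\end{theorem}

This applies, for example, to $\eta_0=\ep F$, $\phi_0=0$, with $F$ real
and as in Corollary \ref{slosh}. It does not help to keep the initial
disturbance away from the wall.

\begin{theorem}\label{hump}
For each container there is a non-zero linear functional $\La$ on
$C_c^\infty(D)$ with the following property. Let $\La(\zeta)\neq0$, and
consider the data
$$
\eta_0=\mu\,\zeta,\qquad \phi_0=0,
$$
where $\mu$ ranges over the open interval defined by
$\min(h+\mu\zeta)>0$. For all $\mu$ outside a subset which has no
accumulation point in this interval, and in particular for all small
$\mu\ne0$, there is no regular solution on $[0,T]$, for any $T>0$.
\end{theorem}

The idea comes from the work of Beir\~ao da Veiga and Crispo \cite{BC}
on inviscid limits. They restrict the vorticity equation to a fixed
boundary. They find that the Euler flow keeps the vorticity normal to
it only if an explicit term, twice the product of curvature, tangential
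velocity and normal vorticity, vanishes. So a theorem which holds for
flat boundaries is false for curved ones. We apply this reasoning to
the normal to the free surface, which is also carried by the flow.

For a solution which is smooth up to the contact line the computation
is short. Follow a particle on the contact line, and let
$\si_n=\pa_n\eta$ and $\si_\tau=\pa_\tau\eta$ there. Let
$a=-\pa_zp$ be the Taylor coefficient, $p$ being the pressure. Then
\begin{equation}\label{smooth}
\si_n'=2\ka\,v\,\si_\tau+m\,\si_n,\qquad
a\,\si_n=\ka\,v^2,\qquad v'=-a\,\si_\tau ,
\end{equation}
where $|m|\le C|\nabla u|$. The first relation is the counterpart of
the identity in \cite{BC}. The other two are the horizontal components
of the Euler equations. In the derivative of $v^2\si_n$ the curvature
terms cancel, and
\begin{equation}\label{law}
(v^2\si_n)'=m\,v^2\si_n .
\end{equation}
So $v^2\si_n$ stays zero if it is zero once, and then
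$\ka v^4=a\,v^2\si_n=0$.

For smooth flows, relations of the type \eqref{smooth} are known
separately. Kinematic equations for the contact angle are derived by
Shankar and Kidambi \cite{SK} and by Fricke, K\"ohne and Bothe
\cite{FKB}. The conclusion of \cite{SK}, the closest earlier work we
know, is that a classical potential flow cannot in general satisfy an
\emph{additional} condition on the contact angle. The value of $a$ on a
contact line is computed in \cite[Section 2]{dP}. The new points here
are the cancellation \eqref{law}, which shows that the problem is
overdetermined with \emph{no} additional condition, its validity for
all regular solutions, and the non-existence theorems which follow.

\section{Remarks}
For a regular solution, neither $\nabla u$ nor $\nabla p$ need have a
value on the contact line. This is why \eqref{smooth} is not yet a
proof. Lannes and Ming \cite{LM} point out that pointwise arguments at
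a corner depend delicately on regularity.

\vspace{0.2cm}

In a disc, Corollary \ref{slosh} applies to all the standing and
rotating modes with angular wave number $j\ge1$, because the Bessel
functions $J_j$ and $J_j'$ have no common positive zero. If $\Ga$
contains no straight segment, it applies to the fundamental mode.
Otherwise $\nabla F$ would vanish on $\overline\Si=\Ga$, and $k^2$
would be a Dirichlet eigenvalue. But the first positive Neumann
eigenvalue is strictly less than the first Dirichlet eigenvalue, see
\cite{Fi}. In an arbitrary container the corollary applies to some
mode. Indeed, finite sums of eigenfunctions are dense in the $H^3$
norm, hence in the $C^1$ norm, among smooth functions with zero normal
derivative.

\vspace{0.2cm}

The failure cannot be repaired by slightly correcting the data. Suppose
that \eqref{froude} holds and that, on a closed arc of $\Si$, one has
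$0<|\nabla\eta_0|<\frac1{10}$ and $v(0,\cdot)$ takes both signs. Then
\eqref{point} holds somewhere on the arc. These assumptions are stable
under $C^1$-small changes of $(\eta_0,\phi_0)$. By the density just
mentioned, they are met by arbitrarily small finite sums of linear
modes. So there is an open set of data, with the rest state in its
closure, none of which has a regular solution.

\vspace{0.2cm}

The proof of Theorem \ref{pers} uses the equations only near the
contact line, and only a local potential. It therefore covers any
bottom, waves outside a vertical pile, and flows with circulation. Both
alternatives of the theorem then occur. In an annulus, the steady
vortex $u=c\,x^\perp/|x|^2$, $\eta=-c^2/(2g|x|^2)$, with $c\neq0$
small, has $v\,\pa_n\eta\neq0$ everywhere on $\Ga$.

\vspace{0.2cm}

We do not exclude axisymmetric waves in a circular tank, for which
$v=0$. Nor do we exclude solutions whose velocity gradient is unbounded
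at the contact line. Their existence is not decided here. For the data
of Theorems \ref{non} and \ref{hump}, what we prove is that any $C^1$
solution has $\int_0^tL=\infty$ for every $t>0$.

\begin{remark}
Identity \eqref{id1} below does not use the second equation in
\eqref{surf}, so it also holds with surface tension. If the usual edge
condition $\pa_n\eta=0$ is then imposed, a regular solution must
satisfy $\ka\,v\,\pa_\tau\eta=0$ on the whole contact line. This is an
incompatibility of the kind found in \cite{SK}, here under the weaker
assumption \eqref{lip}.
\end{remark}

\section{The identities on the contact line}
Fix a regular solution. Constants $C$ may depend on it, but not on $t$.
The function $v$ is continuous, and Lipschitz in $x$ with constant
$CL(t)$. Hence through each point of $[0,T]\times\Ga$ there passes a
unique solution $x:[0,T]\to\Ga$ of $x'=v(t,x)\tau(x)$. We call
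$X(t)=(x(t),\eta(t,x(t)))$ a \emph{contact particle}. By \eqref{surf},
$$
X'=U:=u(t,X)=v\,\tau+We_3 ,
$$
where $W$ is the vertical velocity. In this section $v,\ka,n,\tau$ are
evaluated along the particle, so that
\begin{equation}\label{frame}
n'=\ka v\,\tau,\qquad \tau'=-\ka v\,n .
\end{equation}
We also set
$$
\si=\nabla\eta(t,x(t))=\si_n n+\si_\tau\tau,\qquad
J=\sqrt{1+|\si|^2},\qquad N=J^{-1}(-\si,1).
$$
All these functions are continuous. Since $W$ is not known to be
differentiable, we write \eqref{smooth} in a form which avoids
$a=g+W'$.

\begin{theorem}\label{ident}
The functions $\si_n$, $\si_\tau$, $W\si_n$ and $v+W\si_\tau$ are
absolutely continuous on $[0,T]$. There is $m\in L^1(0,T)$ such that,
almost everywhere,
\begin{align}
\si_n'&=2\ka\,v\,\si_\tau+m\,\si_n,\label{id1}\\
(W\si_n)'&=W\si_n'-g\,\si_n+\ka\,v^2,\label{id2}\\
(v+W\si_\tau)'&=W\si_\tau'-g\,\si_\tau .\label{id3}
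\end{align}
\end{theorem}

In the smooth case \eqref{id1} comes from the symmetry of $\nabla u$ at
the point $X$. The following lemma replaces this symmetry.

\begin{lemma}\label{wedge}
Let $n,N$ be non-parallel unit vectors of $\R^3$, and
$K=\{y:\ y\cdot n<0,\ y\cdot N<0\}$. Let $w$ be a vector field with
Lipschitz constant $M$ on $\overline K$, with zero divergence and curl
in $K$. Assume that, for some vectors $\alpha\perp n$ and
$\beta\perp N$,
$$
w\cdot n=\alpha\cdot y\ \text{ on the face } y\cdot n=0,\qquad
w\cdot N=\beta\cdot y\ \text{ on the face } y\cdot N=0 .
$$
Then $|\alpha\cdot N-\beta\cdot n|\le4M\,|N\cdot n|$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector along the edge. The fields
$$
w^S(y)=\frac1S\int_0^S\big(w(y+se)-w(se)\big)\,ds
$$
satisfy the same hypotheses, vanish at $0$, and obey
$$
|w^S(y+\lambda e)-w^S(y)-w^S(\lambda e)|\le 2M|\lambda||y|/S .
$$
Pass to a locally uniform limit along a sequence $S\to\infty$. We may
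thus assume that $w(0)=0$ and that $\pa_ew$ is constant. Set
$d=e\cdot\pa_ew$, so that $|d|\le M$.

Identify the plane $e^\perp$ with $\mathbb C$ in such a way that the
section of $K$ is the sector $0<\arg\xi<\theta$, where $0<\theta<\pi$.
Then $n=-i$, $N=ie^{i\theta}$ and $N\cdot n=-\cos\theta$. The planar
field $G=w_1+iw_2+\frac d2\xi$ has zero divergence and curl. Hence
$H=\overline G/\xi$ is holomorphic in the sector, and $|H|\le2M$. The
term $\frac d2\xi$ is tangent to both sides. Moreover, the component of
$G$ along $ie^{i\varphi}$ at $\xi=re^{i\varphi}$ is
$-r\,{\rm Im}(e^{2i\varphi}H)$. Let $t_0,t_\theta$ be the unit vectors
along the two sides. The boundary conditions become
$$
{\rm Im}\,H(r)=\alpha\cdot t_0,\qquad
{\rm Im}\big(e^{2i\theta}H(re^{i\theta})\big)=-\beta\cdot t_\theta
\qquad(r>0).
$$
Apply Cauchy's theorem to $H(\xi)/\xi$ on the part of the sector where
$1<|\xi|<R$. The two arcs give bounded contributions. So the means of
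$H(r)$ and of $H(re^{i\theta})$ over $(1,R)$, with respect to $dr/r$,
have a common limit $H_*$ along a sequence $R\to\infty$, and
$|H_*|\le2M$. Since $\alpha\cdot N=-\sin\theta\;\alpha\cdot t_0$ and
$\beta\cdot n=-\sin\theta\;\beta\cdot t_\theta$, we get
$$
\alpha\cdot N-\beta\cdot n
=-\sin\theta\ {\rm Im}\big((1+e^{2i\theta})H_*\big).
$$
Finally, $|1+e^{2i\theta}|=2|N\cdot n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ident}]
\emph{Step 1: blow-up at the particle.} For each $t$ with
$L(t)<\infty$, extend the components of $u(t,\cdot)$ to $\R^3$ by the
formula $\inf_{Y'\in\Om_t}\{u_j(t,Y')+L(t)|Y-Y'|\}$. The extension is
measurable in $t$. The fields
$$
w_r(t,y)=r^{-1}\big(u(t,X(t)+ry)-U(t)\big)
$$
vanish at $y=0$ and are $2L(t)$-Lipschitz in $y$. For fixed $y$ they
are dominated by an integrable function of $t$, hence weakly precompact
in $L^1(0,T)$. A diagonal argument over rational $y$ gives a sequence
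$r\to0$ and a field $w(t,y)$, which is $2L(t)$-Lipschitz in $y$ for
almost every $t$, such that $w_r(\cdot,y)\rightharpoonup w(\cdot,y)$
for all $y$. By approximation with step functions,
\begin{equation}\label{weak}
w_r(\cdot,y_r(\cdot))\rightharpoonup w(\cdot,y(\cdot))
\quad\text{weakly in }L^1(I)
\end{equation}
whenever continuous curves $y_r$ converge to $y$ uniformly on a compact
interval $I$.

Let $K(t)$ be the wedge defined by $n(t)$ and $N(t)$. If a closed ball
$B$ lies in $K(t_0)$, then $X(t)+rB\subset\Om_t$ for $t$ near $t_0$ and
$r$ small. Testing against a countable dense family of functions, we
find that $w(t,\cdot)$ has zero divergence and curl in $K(t)$ for
almost every $t$.

\emph{Step 2: the wall.} Let $y=y_1\tau+(\si_\tau y_1-y_2)e_3$, with
$y_1$ and $y_2>0$ rational constants. These vectors are continuous in
$t$, and dense in the face $y\cdot n=0$ of $K(t)$. Fix $t$ with
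$L(t)<\infty$. For small $r$ there is a point $X+ry+O(r^2)$ on the
wetted wall, and the normal there is $n+r\ka y_1\tau+O(r^2)$. The
zero-flux condition at this point gives
$w_r(t,y)\cdot n\to-\ka vy_1=-n'\cdot y$. By \eqref{weak} and dominated
convergence, for almost every $t$,
\begin{equation}\label{face1}
w\cdot n=-n'\cdot y\qquad\text{on the face }y\cdot n=0 .
\end{equation}

\emph{Step 3: the free surface.} Let $\psi(t,x)=\phi(t,x,\eta(t,x))$.
By \eqref{surf},
$$
\nabla\psi=u_h+u_3\nabla\eta,\qquad
\pa_t\psi+u_h\cdot\nabla\psi=\tfrac12|u|^2-g\eta .
$$
Set $P=\nabla\psi(t,x(t))=v\tau+W\si$. Fix $y\in\R^2$ and a compact
interval $I$ on which $y\cdot n<0$. For small $r$ the point
$x_r=x(t)+ry$ belongs to $D$ for all $t\in I$. The quotients
$$
\eta_r=\frac{\eta(t,x_r)-\eta(t,x(t))}r,\qquad
\psi_r=\frac{\psi(t,x_r)-\psi(t,x(t))}r
$$
converge uniformly on $I$ to $\si\cdot y$ and $P\cdot y$. Evaluate
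$w_r$ at $(y,\eta_r)$. The surface velocity above $x_r$ is then
$U+rw_r$, and $rw_r\to0$ uniformly because $u$ is continuous. Since
$x_r'=U_h$, we have
\begin{align*}
\eta_r'&=w_{r,3}-w_{r,h}\cdot\nabla\eta(t,x_r),\\
\psi_r'&=w_r\cdot\big(U+\tfrac12rw_r\big)-g\,\eta_r
-w_{r,h}\cdot\nabla\psi(t,x_r).
\end{align*}
By \eqref{weak}, the right-hand sides converge weakly in $L^1(I)$. So
$\si\cdot y$ and $P\cdot y$ are absolutely continuous on $I$ and, with
$w$ evaluated at $(y,\si\cdot y)$,
\begin{align}
(\si\cdot y)'&=w_3-w_h\cdot\si ,\label{lim}\\
(P\cdot y)'&=w\cdot U-g\,\si\cdot y-w_h\cdot P
=W(\si\cdot y)'-g\,\si\cdot y .\nonumber
\end{align}
Let $y$ and $I$ run through countable dense families. We conclude that
$\si$ and $P$ are absolutely continuous on $[0,T]$, that
$|\si'|\le CL$, and that
\begin{equation}\label{P}
P'=W\si'-g\,\si .
\end{equation}
Moreover, \eqref{lim} says that $w\cdot JN=-(JN)'\cdot y$ for $y$ in
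the second face of $K(t)$. That is, for almost every $t$,
\begin{equation}\label{face2}
w\cdot N=-N'\cdot y\qquad\text{on the face }y\cdot N=0 .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{face1} and \eqref{face2}, Lemma
\ref{wedge} applies with $\alpha=-n'$ and $\beta=-N'$. It gives
$$
|(N\cdot n)'-2N\cdot n'|\le 8L\,|N\cdot n| .
$$
Here $N\cdot n=-\si_n/J$, $N\cdot n'=-\ka v\si_\tau/J$ and
$|J'|\le CL$. This proves \eqref{id1}, with $|m|\le CL$. Next,
$P\cdot n=W\si_n$ and $P\cdot\tau=v+W\si_\tau$. From \eqref{frame} and
\eqref{P},
\begin{align*}
(P\cdot n)'&=W(\si_n'-\ka v\si_\tau)-g\si_n+\ka v\,(v+W\si_\tau),\\
(P\cdot\tau)'&=W(\si_\tau'+\ka v\si_n)-g\si_\tau-\ka v\,W\si_n .
\end{align*}
These are \eqref{id2} and \eqref{id3}.
\end{proof}

\section{Proof of Theorem \ref{pers}}
Take the contact particle with $x(t_0)=x_0$, and set $Q=v^2\si_n$. This
function is continuous, and $Q(t_0)=0$.

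On the relatively open set of times where $\si_n\ne0$, the quotient
$W=(W\si_n)/\si_n$ is locally absolutely continuous. So is
$v=(v+W\si_\tau)-W\si_\tau$. With $a=g+W'$, the identities \eqref{id2}
and \eqref{id3} read $a\si_n=\ka v^2$ and $v'=-a\si_\tau$ on this set.
Therefore
$$
Q'=-2v\si_\tau\,a\si_n+v^2(2\ka v\si_\tau+m\si_n)=mQ
$$
there. Since $m$ is integrable, $|Q|$ is bounded away from zero on any
component of $\{Q\neq0\}$. Such a component is both open and closed in
$[0,T]$, and does not contain $t_0$. Hence $Q\equiv0$.

It follows that $\si_n=0$ on the open set $\{v\ne0\}$, where
\eqref{id2} reduces to $\ka v^2=0$. Thus $\ka v\equiv0$. As long as the
particle is over $\Si$, this means that $x'=0$. So the set
$\{t:\,x(t)=x_0\}$ is open, closed and not empty. The particle stays
over $x_0$, and $v(t,x_0)=0$ for all $t$. \qed

\section{Proof of Theorem \ref{non}}
We shall use two standard facts, see \cite{GT} for the elliptic
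estimates and Hopf's lemma.

First, $\phi$ and $\pa_t\phi$ are smooth in $(x,z)$ up to the wall and
the bottom, away from the free surface, and both satisfy \eqref{lap}.
For $\phi$, reflect evenly across the bottom and use regularity for the
Neumann problem. For $\pa_t\phi$, apply the same estimates to the
difference quotients in $t$, which converge locally uniformly.

Second, let $q$ be continuous in $\overline\Om_t$ and $C^2$ away from
the free surface. Suppose that
\begin{equation}\label{mp}
\Delta q\le0,\qquad \pa_nq=0\ \text{ on the wall},\qquad
\pa_zq\le0\ \text{ on the bottom}.
\end{equation}
Then $q$ attains its minimum on the free surface. Indeed, for $\ep>0$
the function $q-\ep(z+2h)^2$ has no minimum in $\Om_t$, none on the
wall by Hopf's lemma, and none on the closed bottom, where its
$z$-derivative is negative.

\vspace{0.2cm}

Suppose now that a regular solution exists. By Theorem \ref{pers}, the
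contact particle starting over $x_0$ stays there. So $P=W\si$, and
\eqref{P} reads $(W\si)'=W\si'-g\si$. Since $\si(0)\ne0$, there is
$t_1>0$ such that
\begin{equation}\label{fall}
U=We_3,\qquad W'=-g\qquad\text{on }[0,t_1].
\end{equation}
The particle is in free fall. This does happen at sharp corners, see
\cite{KW}, \cite{Ag}. We show that it is impossible here.

\emph{Step 1: a positive harmonic function.} Set
$$
q=-\pa_t\phi-W\pa_z\phi-gz+\tfrac12W^2 ,
$$
that is, $q=p+\frac12|u-U|^2$. This function is harmonic, satisfies
$\pa_nq=0$ on the wall, and equals $\frac12|u-U|^2\ge0$ on the free
surface.

Let $d(t)=\min(h+\eta(t,\cdot))$. The harmonic function $u_3$ vanishes
on the bottom, and $\pa_nu_3=0$ on the wall. By the maximum principle,
$|u_3|\le\|u\|_\infty(z+h)/d$. Hence, on the bottom,
$$
\pa_zq=-W\pa_zu_3-g\le\|u\|_\infty^2/d-g<0 ,
$$
by \eqref{froude}, provided that $t_1$ is small. So \eqref{mp} holds,
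and $q\ge0$. A zero of $q$ below the free surface is excluded by the
strong maximum principle, Hopf's lemma and the strict sign on the
bottom. Thus $q>0$ there.

\emph{Step 2: a lower bound near the particle.} Let $n_0=n(x_0)$ and
$N_0=N(0)$. By \eqref{point}, $|N_0\cdot n_0|\le\frac1{10}$. For
$y\in\R^3$ set
$$
\ell(y)=-N_0\cdot y-\tfrac19\,n_0\cdot y-\tfrac18|y| ,
$$
$$
G=\{y:\ |y|<\rho,\ x_0+y_h\in D,\ \ell(y)>0\}.
$$
We have $\ell\le|y|$, $|\nabla\ell|\ge\frac{55}{72}$ and
$\Delta\ell=-1/(4|y|)$. So, where $\ell>0$,
$$
\Delta\ell^{3/2}=\tfrac34\,\ell^{-1/2}
\big(|\nabla\ell|^2+2\ell\Delta\ell\big)>0 .
$$
On the wall $y\cdot n=O(|y|^2)$. Hence
$\pa_n\ell\le\frac1{10}-\frac19+O(\rho)<0$ there, if $\rho$ is small.

On $\overline G$ one has $N_0\cdot y\le-|y|/72$. Since $\nabla\eta$ is
continuous, we may take $\rho$ and $t_1$ so small that, for $t\le t_1$
and $y\in\overline G\setminus\{0\}$, the point $X(t)+y$ lies strictly
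between the bottom and the free surface. By Step 1 and compactness,
there is $\delta>0$ such that
\begin{equation}\label{low}
q(t,X(t)+y)\ge\delta\,\ell(y)^{3/2},\qquad 0\le t\le t_1,
\end{equation}
on the part of $\overline G$ where $|y|=\rho$. This also holds where
$\ell=0$. The difference of the two sides is strictly superharmonic in
$G$. It has positive outer normal derivative at the points of the wall
where $\ell>0$. So it has no negative minimum, and \eqref{low} holds in
all of $G$.

The vector $y_0=-N_0-\frac15n_0$ satisfies $y_0\cdot n_0<0$ and
$\ell(y_0)>0$. Hence $ry_0\in G$ for small $r>0$, and
\begin{equation}\label{low2}
q(t,X(t)+ry_0)\ge c\,r^{3/2},\qquad 0\le t\le t_1,
\end{equation}
with $c>0$.

\emph{Step 3: the contradiction.} Consider the Taylor remainder
$$
R(t,y)=\phi(t,X(t)+y)-\phi(t,X(t))-W(t)\,y_3 .
$$
Since $\nabla\phi(t,X)=We_3$, we have $|R(t,ry_0)|\le CL(t)r^2$. By
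\eqref{surf}, $\pa_t\phi(t,X)=-\frac12W^2-gX_3$. Together with
\eqref{fall}, this gives
$$
\pa_tR(t,y)=-q(t,X(t)+y).
$$
Choose $s_1<s_2$ in $[0,t_1]$ with $L(s_1)$ and $L(s_2)$ finite.
Integration of \eqref{low2} yields
$$
c\,(s_2-s_1)\,r^{3/2}\le C\big(L(s_1)+L(s_2)\big)\,r^2 ,
$$
which is false for small $r$. \qed

\section{Proof of Theorem \ref{hump}}
We show that the contact line must remain horizontal over each curved
arc, while its initial acceleration is in general not constant there.

Let $\eta_0\in C_c^\infty(D)$, $\eta_0>-h$, and $\phi_0=0$. Let $f$ be
the variational solution of \eqref{lap} in $\Om_0$ which equals
$-g\eta_0$ on the free surface. Near the wall the surface is flat and
$f$ vanishes on it. Odd reflection there, and even reflection across
the bottom, show that $f\in C^\infty(\overline\Om_0)$. We extend $f$
smoothly a little above the surface, using the odd reflection near the
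wall. Then $\pa_nf=0$ still holds on the wall.

\begin{lemma}\label{acc}
A regular solution with these data satisfies, as $t\to0$,
$$
Z(t):=\int_0^t\|u(s)-s\nabla f\|_{L^\infty(\Om_s)}^2\,ds=o(t^3).
$$
\end{lemma}

\begin{proof}
Let $t$ be small. Set $M(t)=\|u(t)\|_\infty$ and $A(t)=\int_0^tM$. By
\eqref{surf}, $|\pa_t\eta|\le CM$, and so $|\eta-\eta_0|\le CA$.
Consequently $|\Delta f|\le CA$ in $\Om_t$, and
$$
|\pa_t\phi-f|\le C(M^2+A)
$$
on the free surface. For a large constant $C'$, the functions
$\pm(\pa_t\phi-f)-C'A(z+h)^2$ satisfy \eqref{mp}. So the last estimate
holds in all of $\Om_t$.

Let $\chi=\phi-tf$, and let $E(t)=\sup_{s\le t}\|\chi(s)\|_\infty$.
Along the curves $t\mapsto\big(x,-h+\lambda(h+\eta(t,x))\big)$,
$0\le\lambda\le1$, the derivative of $\chi$ is bounded by
$C(M^2+A+tM)$. Since $\chi(0)=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E}
E(t)\le C\Big(\int_0^tM^2+tA(t)\Big)
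\le C\Big(\int_0^tM^2+t^3\Big)\le C\big(Z(t)+t^3\big).
\end{equation}
The domains $\Om_s$ satisfy a uniform cone condition. So Taylor's
formula yields, for $s\le t$ and all $r$ below a fixed bound,
$$
\|\nabla\chi(s)\|_\infty\le C\big(E(t)/r+r(1+L(s))\big).
$$
Optimizing in $r$ we get
$\|\nabla\chi(s)\|_\infty^2\le CE(t)(1+L(s))$. By \eqref{E},
$$
Z(t)\le C\big(Z(t)+t^3\big)\int_0^t(1+L).
$$
The last integral tends to zero with $t$, and $Z(t)$ is finite. The
lemma follows.
\end{proof}

Fix two distinct points $x_1,x_2$ on one connected component $\gamma$
of $\Si$.

\begin{proposition}\label{nec}
If the data $(\eta_0,0)$ have a regular solution, then
$$
\pa_zf(x_1,0)=\pa_zf(x_2,0).
$$
\end{proposition}

\begin{proof}
By Theorem \ref{pers}, $v=0$ on $[0,T]\times\gamma$. For small $t$ the
solution satisfies \eqref{froude}, and $|\nabla\eta|\le\frac1{10}$ on
$\Ga$. Theorem \ref{non}, applied with initial time $t$, therefore
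forces $\nabla\eta(t,\cdot)=0$ on $\gamma$. So
$\eta(t,x_1)=\eta(t,x_2)$. On the other hand, by \eqref{surf}, Lemma
\ref{acc} and the Cauchy--Schwarz inequality,
$$
\eta(t,x_j)=\int_0^tu_3\big(s,x_j,\eta(s,x_j)\big)\,ds
=\tfrac12t^2\,\pa_zf(x_j,0)+o(t^2).
$$
Divide by $t^2$ and let $t\to0$.
\end{proof}

Now let $\eta_0=\mu\zeta$. Then $f=-g\mu\Phi_\mu$, where $\Phi_\mu$
solves \eqref{lap} in $\{-h<z<\mu\zeta\}$ and equals $\zeta$ on the
top. Set
$$
\La_\mu(\zeta)=\pa_z\Phi_\mu(x_1,0)-\pa_z\Phi_\mu(x_2,0),\qquad
\La=\La_0 .
$$
The functional $\La$ is linear, since for $\mu=0$ the domain does not
depend on $\zeta$.

\begin{lemma}\label{fun}
For each $\zeta$, the function $\mu\mapsto\La_\mu(\zeta)$ is real
analytic. Moreover, $\La\ne0$.
\end{lemma}

\begin{proof}
Pull $\Phi_\mu$ back to the cylinder $D\times(-h,0)$ by the map
$$
(x,z)\mapsto\big(x,\ z+\mu\zeta(x)(1+z/h)\big).
$$
We obtain a coercive variational problem with fixed Dirichlet data. Its
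coefficients are analytic in $\mu$, with values in $L^\infty$. So its
solution is analytic in $\mu$, with values in $H^1$. Near the wall the
map is the identity, and the solution is harmonic with homogeneous
boundary conditions. The functions with this property, in a fixed
neighbourhood of the wall, form a closed subspace of $H^1$. On it, the
$z$-derivative at $(x_j,0)$ is a bounded linear functional, by odd
reflection and elliptic regularity. This proves the first claim.

For the second, let $\zeta_*\not\equiv0$ be smooth, with
$0\le\zeta_*\le1$ and with compact support in the half-plane
$\{y\cdot n(x_1)<0\}$. For large $k$ the function
$\zeta_k(x)=\zeta_*(k(x-x_1))$ belongs to $C_c^\infty(D)$. Let $\Phi^k$
be the corresponding solution for $\mu=0$. Then $0\le\Phi^k\le1$, and
$\pa_z\Phi^k(x_2,0)$ is bounded, by local elliptic estimates.

The same estimates apply, uniformly in $k$, to the rescaled functions
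$\Phi^k(x_1+y/k,z/k)$, whose walls become flat. A subsequence converges
locally in $C^1$, up to the boundary, to a bounded harmonic function in
the quarter-space $\{y\cdot n(x_1)<0,\ z<0\}$. The limit equals
$\zeta_*$ on the top and has zero flux on the side. Its even reflection
is the Poisson integral of a non-negative, non-zero function which
vanishes near the origin. So its $z$-derivative at the origin is
negative. Hence $\pa_z\Phi^k(x_1,0)\to-\infty$ along the subsequence,
and $\La(\zeta_k)\ne0$ for some $k$.
\end{proof}

\emph{Proof of Theorem \ref{hump}}: If $\La(\zeta)\neq0$, then by Lemma
\ref{fun} the function $\mu\mapsto\mu\La_\mu(\zeta)$ is analytic and
not identically zero. Its zeros do not accumulate in the interval. By
Proposition \ref{nec}, a regular solution can exist only if $\mu$ is
one of these zeros. \qed

\end{document}
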